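\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{Connes' cyclic homology and loop spaces of arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\HCh}{\widehat{HC}{}^\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\FF}{\mathcal{F}}
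\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We complete Connes' cyclic complex of differential forms with respect to the perimeter of polygons. For every connected manifold, Chen's iterated integrals identify its homology relative to the diagonal with the $S^1$-equivariant cohomology of the free loop space relative to the constant loops. The same holds at each level of the length filtration.
\end{abstract}

\maketitle

\section{Introduction}

The iterated integrals of K.T.~Chen~\cite{Chen} turn differential forms on the powers of a manifold $X$ into cochains on its free loop space $LX$. For simply connected $X$ they identify the Hochschild homology and the classical cyclic homologies of the de Rham algebra with cohomologies of $LX$ (Jones~\cite{Jones}; Getzler, Jones and Petrack~\cite{GJP}). The case of Connes' complex, the quotient of the Hochschild complex by cyclic permutations, was settled by Cieliebak and Volkov. Their main result~\cite[Corollary 3.6]{CV} is that the cyclic iterated integral $I^\lambda$ gives an isomorphism
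\begin{equation}\label{eq:CV}
 I^\lambda_*:\overline{HC}{}^\lambda_*(\Om^*(X))\stackrel{\cong}\longrightarrow H^*_{S^1}(LX,x_0)
 \qquad\text{if }\pi_1(X)=1.
\end{equation}

Several chain models of loop spaces allow an arbitrary fundamental group. Irie~\cite{Irie} uses de Rham chains, Rivera and Wang~\cite{RW} follow an idea of Irie and build the fundamental groupoid into Chen's construction, and Rivera and Tolosa~\cite{RT} use categorical coalgebras. These models replace the forms on the powers of $X$ by other data. Wang~\cite{Wang} has studied Connes' version for Irie's model, where it computes the negative equivariant homology of $LX$ rather than the homology of the Borel construction.

The purpose of this paper is to remove the hypothesis on $\pi_1(X)$ from~\eqref{eq:CV}. Two things stand in the way. First, finite sums of iterated integrals do not suffice: the map in~\eqref{eq:CV} is never surjective if $\pi_1(X)\neq1$. Second, cyclic iterated integrals vanish on all constant loops, whereas classes in $H^*_{S^1}(LX,x_0)$ need not. So the complex has to be completed, and the natural target is $H^*_{S^1}(LX,X)$.

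We choose a Riemannian metric of bounded geometry and view a point of $X^p$ as a closed polygon. A series of forms on $X,X^2,X^3,\dots$ is {\em locally finite} if, for each $R$, only finitely many terms are nonzero on the polygons of perimeter less than $R$. The iterated integral of such a series over a compact family of loops is a finite sum. Let $\HCh_*(X,X)$ be the homology of Connes' complex of locally finite series whose terms pull back to zero on the diagonals $X\subset X^p$. We prove (Corollary~\ref{cor:main}) that
\begin{equation}\label{eq:main}
 I^\lambda_*:\HCh_*(X,X)\stackrel{\cong}\longrightarrow H^*_{S^1}(LX,X)
 \qquad\text{for every connected manifold }X.
\end{equation}
We also determine the kernel and cokernel of the resulting map to $H^*_{S^1}(LX,x_0)$.

Both~\eqref{eq:CV} and~\eqref{eq:main} are special cases of our main result, Theorem~\ref{thm:main}. It concerns a fibre bundle $X\to Z$ with a section, perimeters being measured in $Z$, and says that $I^\lambda_*:\HCh_*(X,Z)\to H^*_{S^1}(LX,Z)$ is an isomorphism if and only if the fibre is simply connected. For $Z=\{x_0\}$ there is no completion and we recover~\eqref{eq:CV}. For $Z=X$ the fibre is a point and we get~\eqref{eq:main}.

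The theorem also has a quantitative part, which strengthens~\eqref{eq:CV} even for simply connected manifolds. For each $R>0$, the uncompleted relative Connes complex of forms on polygons of perimeter $<R$ computes the relative equivariant cohomology of the loops of length $<R$. For $Z=X$, with injectivity radius at least $\rho$, each class of degree $k$ is represented by words of length at most
$$
 \lceil R/\rho\rceil\dim X-k
$$
(Proposition~\ref{prop:words}). This bound is attained on every round sphere of odd dimension.

The proof has two geometric steps. The first compares polygons with loops by means of a cubical diagram, a standard device for cosimplicial spaces~\cite{MV}. It rests on the fact that a loop of bounded length has only boundedly many disjoint arcs longer than $\rho$. The second is a localization theorem for loops of bounded length, which adapts the usual covering argument (cf.~\cite{AB}) with the help of Fourier coefficients. We combine the two through the tautological exact sequence, as in~\cite{CV}, and only then let $R\to\infty$. The order matters, because by Goodwillie's theorem~\cite{Goodwillie} localization to the constant loops fails in general for $LX$ itself. Filtering tuples by sums of consecutive distances is familiar from magnitude homology~\cite{LS,Otter}, where the tuples form a discrete set.

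For closed $X$ there is a dual statement (Corollary~\ref{cor:dual}): the relative cyclic cochains of bounded perimeter on $\Om^*(X)$ compute $H_*^{S^1}(LX,X)$. For oriented $X$ this is the space on which Chas and Sullivan~\cite{CS} defined their Lie bialgebra. The approach to that structure through cyclic cochains in~\cite{CFL,CV2} yields an isomorphism with loop space homology in the simply connected case. Our result provides the underlying isomorphism of vector spaces for every fundamental group. We do not study the string topology operations here.

\section{Cyclic complexes of polygons}\label{sec:polygons}

In this section we recall the facts about cyclic homology that we need and define our complexes. Coefficients are real, and manifolds are smooth and without boundary. Signs and gradings follow~\cite{CV}, whose results we quote by their numbers in the arXiv version.

\subsection{Cyclic cochain complexes}

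For a simplicial cochain complex $M=(M_n,d)_{n\geq0}$ let $\Tot M=\bigoplus_nM_n$, with grading $|c|=\deg c-n$ and differential $d+b$, where
$$
 bc=(-1)^{|c|+1}\sum_{i=0}^n(-1)^id_ic,\qquad c\in M_n.
$$
If $M$ is cyclic, then $C=\Tot M$ carries the signed cyclic operator $t=(-1)^nt_n$, and Connes' operator $B:M_n\to M_{n+1}$ makes it a mixed complex. {\em Connes' complex} $C^\lambda$ is $C/\im(1-t)$ with degrees lowered by one, and $HC^\lambda_*$ is its homology. By averaging we may identify $C^\lambda$ with the $t$-invariant part of $C$. Filtering by $n$ shows that a levelwise quasi-isomorphism induces quasi-isomorphisms of total complexes and of Connes complexes.

For a mixed complex and a variable $u$ of degree $2$, we write $HC^{[[u]]}$, $HC^{[[u,u^{-1}]}=u^{-1}HC^{[[u]]}$ and $HC^{[u^{-1}]}$ for the three classical versions of cyclic homology. We will use the following known results.

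\begin{enumerate}
\item[(A)] \cite[Propositions 2.3 and 2.5]{CV} The classical versions are invariant under quasi-isomorphisms of mixed complexes. They form the tautological exact sequence
$$
 \cdots\to HC_{*+1}^{[[u,u^{-1}]}\to HC_{*+1}^{[u^{-1}]}\stackrel{B_0}\longrightarrow HC_*^{[[u]]}\to HC_{*+2}^{[[u,u^{-1}]}\to\cdots,
$$
where $B_0$ applies $B$ to the constant term.
\item[(B)] \cite[Lemmas 2.11--2.13]{CV} For a cyclic cochain complex, taking the constant term gives an isomorphism $\pi_0:HC^{[u^{-1}]}_{*+1}\to HC^\lambda_*$.
\item[(C)] (Jones~\cite{Jones}, see~\cite[Proposition 2.21]{CV}) For an $S^1$-space $Y$, let $P$ be the operator on singular cochains dual to sweeping a chain around the circle. Then $HC^{[[u]]}$ of the mixed complex $(C^*(Y),d,-P)$ is naturally isomorphic to the Borel cohomology $H^*_{S^1}(Y)$, and $u$ acts as the Euler class up to sign. The same holds for pairs.
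\item[(D)] (Goodwillie~\cite[Section V.3]{Goodwillie}) If a map $Y\to Y'$ of path connected spaces is bijective on $\pi_1$ and surjective on $\pi_2$, then $u^{-1}H^*_{S^1}(LY')\to u^{-1}H^*_{S^1}(LY)$ is an isomorphism.
\end{enumerate}

\subsection{Polygons of bounded perimeter}

A Riemannian metric has {\em bounded geometry} if it is complete, its sectional curvature is bounded, and its injectivity radius is positive. Every manifold carries such a metric~\cite{Greene,MN}.

\begin{definition}
A {\em fibred pair} $(X,Z)$ consists of a smooth locally trivial fibre bundle $f:X\to Z$ of connected manifolds, a smooth section by which we regard $Z$ as a submanifold of $X$, and a metric of bounded geometry on $Z$.
\end{definition}

The basic examples are $(X,\{x_0\})$ and $(X,X)$. The fibre $F$ is connected because there is a section. We fix a real number $\rho>0$ not exceeding the injectivity radius of $Z$. Distances and lengths are always measured in $Z$: we write $\dist(x,y)$ for the distance from $f(x)$ to $f(y)$, and $\ell(\gamma)$ for the length of $f\gamma$. Put
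$$
 \per(x_0,\dots,x_n):=\dist(x_0,x_1)+\dots+\dist(x_{n-1},x_n)+\dist(x_n,x_0).
$$
Let $LX=C^\infty(\R/\Z,X)$. For $0<R<\infty$ consider the open sets
$$
 Y_n^R:=\{\per<R\}\subset X^{n+1},\qquad L^R:=\{\ell<R\}\subset LX.
$$
Both contain $Z$, as constant polygons and constant loops, respectively. Doubling, omitting or cyclically permuting vertices does not increase the perimeter. Hence $Y^R_\bullet$ is a cocyclic manifold, and
$$
 C^R(X):=\Tot\Om^*(Y^R_\bullet)
$$
is a mixed complex.

\begin{definition}
The mixed complex $\wh C(X):=\varprojlim_RC^R(X)$ consists in degree $k$ of the series $\sum_{n\geq0}\om_n$ with $\om_n\in\Om^{k+n}(X^{n+1})$ such that, for each $R$, only finitely many $\om_n$ are nonzero on $Y_n^R$. We denote by $C^R(X,Z)$ and $\wh C(X,Z)$ the subcomplexes in which all terms pull back to zero on $Z$. The homologies of the Connes complexes are written $HC_*^{\lambda,R}(X,Z)$, $\HCh_*(X,Z)$ and $\HCh_*(X)$.
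\end{definition}

A term of degree $k$ in a Connes complex is thus a $(k+p)$-form on an open subset of $X^p$. We call $p$ its {\em word length}.

For closed $Z$ the completion does not depend on the metric. For $Z=\{x_0\}$ all series are finite, and $\HCh_*(X,\{x_0\})$ is the reduced Connes homology appearing in~\eqref{eq:CV}; see~\cite[Corollaries 2.16 and 2.19]{CV}.

\begin{lemma}\label{lem:limit}
For $R<R'$, each element of $C^{R'}(X,Z)$ agrees on $Y^R_\bullet$ with an element of $\wh C(X,Z)$. The sequence
$$
 0\to\wh C(X,Z)\to\prod_{R\in\N}C^R(X,Z)\xrightarrow{1-\res}\prod_{R\in\N}C^R(X,Z)\to0
$$
is exact, where $\res$ is restriction from level $R+1$ to level $R$. Both statements also hold for the Connes complexes.
\end{lemma}

\begin{proof}
Multiply each term by a smooth function which equals $1$ on $\{\per\leq R\}$ and is supported in $\{\per<R'\}$. This proves the first statement. So the tower satisfies the Mittag-Leffler condition, which gives the second. For the Connes complexes take $t$-invariant parts.
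\end{proof}

\subsection{From simplicial objects to cubes}

Let $(M_n)_{n\geq-1}$ be an augmented simplicial cochain complex. Put
$$
 N_j:=\bigcap_{0\leq i<j}\ker d_i\subset M_j,\qquad N_{\leq n}:=\Bigl(\bigoplus_{j=-1}^nN_j,\ d+b\Bigr).
$$
For $S\subset[n]:=\{0,\dots,n\}$ let $M_S$ be a copy of $M_{|S|-1}$. If $S=\{s_0<s_1<\cdots\}$, we regard $d_i$ as a map $M_S\to M_{S\setminus\{s_i\}}$. With the grading and the formula for $b$ given above, we obtain a complex
$$
 Q_n:=\Bigl(\bigoplus_{S\subset[n]}M_S,\ d+b\Bigr).
$$
The next lemma is the linear form of the standard cubical description of partial totalizations, cf.~\cite{MV}.

\begin{lemma}\label{lem:cube}
The inclusions $N_j\subset M_{[j]}$ define a quasi-isomorphism $N_{\leq n}\to Q_n$. If for each $k$ we have $H^k(Q_n)=0$ for all large $n$, then the augmentation $\Tot(M_n)_{n\geq0}\to M_{-1}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
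On $N_j$ only the face $d_j$ can be nonzero, so we have a chain map, and it sends $N_{\leq j}$ to $Q_j\subset Q_n$. It suffices to show that $N_j\to Q_j/Q_{j-1}$ is a quasi-isomorphism for $j\geq0$. The target is the sum of the $M_S$ with $j\in S\subset[j]$, and does not involve the augmentation.

We use induction on $j$, for all simplicial cochain complexes at once. The case $j=0$ is trivial. For $j>0$ the maps $d_0:M_S\to M_{S\setminus\{0\}}$ with $0,j\in S$ are surjective, because the first degeneracy is a right inverse. So $Q_j/Q_{j-1}$ is quasi-isomorphic to the subcomplex formed by their kernels. Up to shift and signs, this is the complex $Q_{j-1}/Q_{j-2}$ of the simplicial object $M'_k=\ker(d_0:M_{k+1}\to M_k)$, whose faces and degeneracies are those of $M$ of positive index. Since $N'_{j-1}=N_j$, the induction is complete.

Under the additional hypothesis $\bigcup_nN_{\leq n}$ is acyclic. Its inclusion into $\bigoplus_{n\geq-1}M_n$ is a quasi-isomorphism by the normalization theorem, whose chain homotopy is natural and so commutes with $d$. The last complex is the cone of the augmentation.
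\end{proof}

\section{Loops of bounded length}\label{sec:loops}

Throughout this section $(X,Z)$ is a fibred pair with simply connected fibre $F$. We fix $0<R<\infty$ and write $m:=\lceil R/\rho\rceil$ and $Y_n:=Y_n^R$.

Over $\{(z,z')\in Z^2\mid\dist(z,z')<\rho\}$ the two projections to $Z$ are homotopic, so the two pullbacks of $X$ are isomorphic. Hence there are diffeomorphisms
$$
 \Theta_{z,z'}:f^{-1}(z)\to f^{-1}(z'),\qquad\dist(z,z')<\rho,
$$
depending smoothly on $(z,z')$. A path $\gamma$ whose projection $c=f\gamma$ stays at distance $<\rho$ from $c(0)$ can be written uniquely as $\gamma(\tau)=\Theta_{c(0),c(\tau)}v(\tau)$, with $v$ a path in $f^{-1}(c(0))$. A deformation $c_s$ of $c$ which fixes $c(0)$ and stays in the same ball then lifts to
\begin{equation}\label{eq:lift}
 \gamma_s(\tau):=\Theta_{c(0),c_s(\tau)}v(\tau).
\end{equation}

\subsection{Paths and chords}

In this subsection a {\em path} is a map $[0,1]\to X$ of Sobolev class $H^1$. Length, concatenation, and restriction to a variable subinterval (rescaled to $[0,1]$) are continuous in the $H^1$-topology.

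\begin{lemma}\label{lem:short}
The space of paths with $\ell<\rho$ deformation retracts onto the subspace $\GG$ of paths that project to minimizing geodesics. The deformation fixes endpoints and does not increase $\ell$. The endpoint map $\GG\to\{(x,y)\in X^2\mid\dist(x,y)<\rho\}$ is a Serre fibration with nonempty connected fibres. It is a homeomorphism if $Z=X$.
\end{lemma}

\begin{proof}
Let $c_s$ be obtained from $c=f\gamma$ by replacing $c|_{[0,s]}$ by the minimizing geodesic with the same endpoints, as in~\cite[\S16]{Milnor}, and lift this by~\eqref{eq:lift}. An element of $\GG$ from $x$ to $y$ amounts to a path in one fibre from $\Theta_{f(x),f(x)}^{-1}x$ to $\Theta_{f(x),f(y)}^{-1}y$. So the endpoint map is locally a pullback of the path fibration over $F\times F$. The fibres of the latter are connected because $\pi_1(F)=1$, and they are points if $F$ is a point.
\end{proof}

{\bf An augmented cosimplicial space. }
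For $n\geq-1$ let $W_n$ be the space of tuples $(x_0,\dots,x_{n+1};\gamma)$, where $\gamma$ is a path from $x_{n+1}$ to $x_0$ and
$$
 \sum_{i=0}^n\dist(x_i,x_{i+1})+\ell(\gamma)<R.
$$
For $0\leq i\leq n$, the coface $\delta_i:W_{n-1}\to W_n$ doubles $x_i$ and the codegeneracy $\sigma_i:W_{n+1}\to W_n$ omits $x_{i+1}$. The tuples with constant $\gamma$ form a copy of the cosimplicial space $Y_\bullet$. The space $W_{-1}$ consists of the $H^1$-loops with $\ell<R$. Mollifying compact families of loops shows that $L^R\to W_{-1}$ is a weak equivalence.

Fix $n\geq 0$. For $S\subset[n]$ let $E_S$ be the following space of closed chains of edges. A chain has vertices $y_0,\dots,y_{n+1},y_{n+2}=y_0$ in $X$. For $i\in S$ the edge $e_i$ from $y_i$ to $y_{i+1}$ is a {\em chord}: it carries no further data and has length $\dist(y_i,y_{i+1})$. For $i\notin S$, in particular for $i=n+1$, the edge $e_i$ is a path from $y_i$ to $y_{i+1}$. The total length must be less than $R$.

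Replacing paths by chords gives maps $E_S\to E_{S'}$ for $S\subset S'$, which form a commutative cube. Let $W_S\subset E_S$ be the subspace where the paths $e_i$ with $i\leq n$ are constant. Then $W_S=W_{|S|-1}$, and the maps of the cube restrict to the cofaces.

\begin{lemma}\label{lem:shrink}
The inclusions $W_S\subset E_S$ and $Y_n\subset W_n$ are homotopy equivalences.
\end{lemma}

\begin{proof}
If $S\neq\emptyset$, each maximal string of cyclically consecutive paths is followed by a chord. Shrink the paths of the string to their initial points, one at a time and beginning with the last. In doing so, drag along the paths already shrunk and the initial point of the chord. By the triangle inequality the total length does not increase, and constant paths stay constant. So $E_S$ and $W_S$ both deformation retract onto the subspace $Y_{|S|-1}$ where all paths are constant.

For $S=\emptyset$, concatenation identifies $E_\emptyset$ with $W_{-1}$. The inclusion becomes $\gamma\mapsto\gamma\circ\phi$ for a fixed monotone piecewise linear surjection $\phi$ of $[0,1]$. Linear interpolation between $\phi$ and $\id$ gives a homotopy to the identity.
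\end{proof}

\begin{prop}\label{prop:cube}
Let $Q_n$ be the complex of Lemma~\ref{lem:cube} for $M_j=C^*(W_j)$, and let $n\geq m-1$. Then $H^k(Q_n)=0$ for $k\leq n+3-2m$. If $Z=X$, then $Q_n$ is acyclic.
\end{prop}

\begin{proof}
For a cube of spaces $U=(U_S)$ let $h_*(U)$ be the homology of the total complex of the cube of singular chain complexes, with $C_q(U_S)$ in degree $q-|S|$. By Lemma~\ref{lem:shrink}, $H^k(Q_n)$ is dual to $h_{k-1}(E)$. So we must show that $h_k(E)=0$ for $k<n+3-2m$, and for all $k$ if $Z=X$.

For $T\subset[n]$ let $U^T_S\subset E_S$ be the open set where the edges $e_i$, $i\in T$, have length $<\rho$. A chord is no longer than the path it replaces, so $U^T$ is a subcube of $E$. At most $m-1$ edges have length $\geq\rho$. Hence the $U^T$ with $|T|\geq n+2-m\geq1$ cover $E$. They satisfy $U^T\cap U^{T'}=U^{T\cup T'}$. By induction with the Mayer--Vietoris sequence
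$$
 h_k(U)\oplus h_k(U')\to h_k(U\cup U')\to h_{k-1}(U\cap U')
$$
it suffices to prove the vanishing for each such $U^T$.

By Lemma~\ref{lem:short} we may replace $U^T$ by the subcube in which the paths $e_i$ with $i\in T$ belong to $\GG$. If $Z=X$, the maps of this cube in any direction $i\in T$ are homeomorphisms, so $h_*(U^T)=0$.

In general, fix $S'\subset[n]\setminus T$ and consider the face with vertices $S'\cup S''$, $S''\subset T$. A path in $\GG$ has the same length as its chord. So the space at $S'\cup S''$ is the fibre product over $U^T_{S'\cup T}$ of pullbacks of $\GG$, one for each $i\in T\setminus S''$. Over a point of the base, with fibres $F_i$, the total complex of the face has homology $\bigotimes_{i\in T}\widetilde H_*(F_i)$. This vanishes below degree $|T|$ because the $F_i$ are connected. Pulling back to a CW approximation of the base and filtering by skeleta, we see that $h_*$ of the face vanishes below degree $|T|$.

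The total complex of the whole cube is an iterated extension of the complexes of these faces, shifted down by $|S'|\leq n+1-|T|$. Thus $h_k(U^T)=0$ for $k<2|T|-n-1$, and $2|T|-n-1\geq n+3-2m$.
\end{proof}

Let $\Delta^n=\{0\leq\tau_1\leq\dots\leq\tau_n\leq1\}$. An inscribed polygon is no longer than its loop, so we have a cosimplicial map
$$
 \ev:L^R\times\Delta^n\to Y_n,\qquad(\gamma,\tau)\mapsto\bigl(\gamma(0),\gamma(\tau_1),\dots,\gamma(\tau_n)\bigr).
$$

\begin{cor}\label{cor:ev}
The map $\ev^*:\Tot C^*(Y_\bullet)\to\Tot C^*(L^R\times\Delta^\bullet)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
For $s\in[0,1]$ the formula
$$
 g_s(\gamma,\tau):=\bigl(\gamma(0),\gamma(s\tau_1),\dots,\gamma(s\tau_n),\gamma(s);\gamma|_{[s,1]}\bigr)
$$
defines a homotopy of cosimplicial maps $L^R\times\Delta^\bullet\to W_\bullet$. So $g_0^*$ and $g_1^*$ agree on total cohomology. The map $g_0$ is a levelwise weak equivalence to the constant cosimplicial space $W_{-1}$, followed by the coaugmentation. Hence $g_0^*$ is a quasi-isomorphism by Proposition~\ref{prop:cube} and Lemma~\ref{lem:cube}. The map $g_1$ is $\ev$ followed by the levelwise equivalence $Y_\bullet\subset W_\bullet$.
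\end{proof}

\begin{cor}\label{cor:degree}
If $Z=X$, then $H^q(Y_n)=0$ for all $n$ and all $q>m\dim X$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:cube} and Lemma~\ref{lem:cube}, $N_{\leq j}$ is acyclic for $j\geq m-1$. So $N_j$ is acyclic for $j\geq m$. By the Dold--Kan decomposition, $C^*(W_n)$ is a direct sum of copies of the complexes $N_0,\dots,N_n$, each of which occurs. For $j<m$ the group $H^q(N_j)$ is therefore a summand of $H^q(W_j)=H^q(Y_j)$, and $\dim Y_j\leq m\dim X$.
\end{proof}

\subsection{Localization}

Let $L^R_\infty\subset L^R_2\subset L^R$ be the invariant open sets of smooth loops whose projection $c$ satisfies $\max|\dot c|<R$ and $\int_0^1|\dot c|^2<R^2$, respectively.

\begin{lemma}\label{lem:speed}
These inclusions are weak equivalences. In particular, they induce isomorphisms on equivariant homology and cohomology.
\end{lemma}

\begin{proof}
Consider a family of loops $(D^k,\partial D^k)\to(L^R,L^R_\infty)$. Put $w=(|\dot c|^2+\eta^2)^{1/2}$ and $\bar w=\int_0^1w$. For small $\eta>0$ we have $\bar w<R$ on $D^k$ and $\max w<R$ on $\partial D^k$. Let $\phi_s$ be the diffeomorphism of the circle with $\phi_s(0)=0$ and $\dot\phi_s=1-s+sw/\bar w$. The loop $c\circ\phi_s^{-1}$ has the same length as $c$, and its speed is at most
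$$
 \Bigl(\frac{1-s}{w}+\frac{s}{\bar w}\Bigr)^{-1}\leq\max(w,\bar w).
$$
For $s=1$ the left hand side is $\bar w$. So $\gamma\circ\phi_s^{-1}$ deforms the family into $L^R_\infty$, keeping its boundary in $L^R_\infty$. The energy $\int_0^1|\dot c|^2/\dot\phi_s$ is convex in $s$, so a family in $L_2^R$ stays in $L_2^R$.
\end{proof}

\begin{prop}\label{prop:loc}
We have $u^{-1}H^*_{S^1}(L^R,Z)=0$.
\end{prop}

\begin{proof}
Let $\kappa>0$ bound the absolute value of the sectional curvature, and fix $0<\eps<\frac12\min(\rho,\pi/\sqrt\kappa)$. Consider the invariant subspaces
$$
 Z\subset V_0\subset V\subset L^R_\infty\subset L^R,
$$
where $V_0$ consists of the loops with constant projection, and $V$ of the loops in $L^R_\infty$ whose projection has diameter $<\eps$. It suffices to show that $u^{-1}H^*_{S^1}$ vanishes for each consecutive pair. For $(L^R,L^R_\infty)$ this is Lemma~\ref{lem:speed}.

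{\em The pair $(L^R_\infty,V)$. }
Choose a maximal $\eps/4$-separated subset of $Z$. By volume comparison, the number of its points in a ball of radius $R+\eps$ is uniformly bounded. So it splits into finitely many classes $\Gamma_1,\dots,\Gamma_r$ such that distinct points of one class have distance $\geq R+\eps$. Let $g_a:Z\to\R$ be the distance from $\Gamma_a$.

Let $\gamma\in L^R_\infty\setminus V$ and $c=f\gamma$. There are $\tau,\tau'$ with $\eps\leq\dist(c(\tau),c(\tau'))\leq R$, and a point $z$ of some $\Gamma_a$ within $\eps/4$ of $c(\tau)$. Every point of $\Gamma_a$, including $z$, has distance $\geq3\eps/4$ from $c(\tau')$. Thus the $R$-Lipschitz function $g_a\circ c$ oscillates by at least $\eps/2$.

Choose $J$ such that every $R$-Lipschitz function on the circle is within $\eps/5$ of its Fej\'er mean of degree $J$. The Fej\'er mean of $g_a\circ c$ is then not constant. Hence $\gamma$ lies in one of the invariant open sets
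$$
 V_{a,j}:=\Bigl\{\gamma\in L^R_\infty\ \Bigm|\ \int_0^1g_a(f\gamma(\tau))e^{-2\pi ij\tau}d\tau\neq0\Bigr\},\qquad1\leq a\leq r,\ 1\leq j\leq J.
$$
The integral maps $V_{a,j}$ equivariantly to $\mathbb C\setminus\{0\}$ with the action of weight $j$, whose real equivariant cohomology is concentrated in degree $0$. So $u$ vanishes on each $V_{a,j}$, and $u^{rJ}$ vanishes on their union $V'$. By excision $H^*_{S^1}(L^R_\infty,V)=H^*_{S^1}(V',V'\cap V)$. This is a module over $H^*_{S^1}(V')$, so it is annihilated by $u^{rJ}$.

{\em The pair $(V,V_0)$. }
Balls of radius $\eps$ in $Z$ are convex. By Rauch comparison, their radial contractions $\exp_zv\mapsto\exp_z(sv)$, $0\leq s\leq 1$, do not increase the norms of tangent vectors. Contracting $c$ towards $c(0)$ therefore increases neither its speed nor its diameter. The lift~\eqref{eq:lift} is a deformation retraction of $V$ onto $V_0$. It is not equivariant, but the inclusion is, so $H^*_{S^1}(V,V_0)=0$.

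{\em The pair $(V_0,Z)$. }
If $Z=X$, then $V_0=Z$. In general $V_0\to Z$ is a bundle of $S^1$-spaces with fibre $LF$. By (D), every element of $H^q_{S^1}(LF,\pt)$ is annihilated by a power of $u$.

One power suffices for each $q$. Indeed, the kernels of the $u^j$ are the annihilators of a decreasing sequence of subspaces $K_j\subset H_q^{S^1}(LF,\pt)$. If all $K_j$ were nonzero, there would be a functional vanishing on none of them, a contradiction. The existence of such a functional is clear if the sequence stabilizes. Otherwise, choose vectors in $K_j\setminus K_{j+1}$ for infinitely many $j$; they are linearly independent, so some functional equals $1$ on all of them.

For an open set $U\subset Z$ over which $X$ is trivial, the injection $H^*(U)[u]\to H^*_{S^1}(U\times LF)$ has cokernel
$$
 \bigoplus_{p+q=k}\Hom\bigl(H_p(U),H^q_{S^1}(LF,\pt)\bigr)
$$
in degree $k$. So it becomes an isomorphism after inverting $u$. Since $Z$ has finite dimension, it is covered by finitely many such $U$, not necessarily connected. By Mayer--Vietoris, $H^*(Z)[u]\to H^*_{S^1}(V_0)$ becomes an isomorphism after inverting $u$. Hence so does its left inverse, the restriction to $Z$.
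\end{proof}

\section{Chen's iterated integral}\label{sec:chen}

In this section we prove the main theorem and derive its consequences. On manifolds and on open subsets of $LX$ we use smooth singular cochains, which are quasi-isomorphic to the continuous ones.

\subsection{The iterated integral on loops of bounded length}

For $\om\in\Om^*(Y_n^R)$ and a smooth simplex $\sigma:\Delta^k\to L^R$ put
$$
 (I\om)(\sigma):=\int_{\Delta^k\times\Delta^n}(\sigma\times\id)^*\ev^*\om.
$$
By~\cite[Proposition 3.1]{CV} this defines a morphism of mixed complexes
$$
 I:(C^R(X),d+b,B)\to(C^*(L^R),d,-P).
$$
That proposition is stated for forms on $X^{n+1}$. It applies here because each simplex lies in $L^{R'}$ for some $R'<R$, and $\om$ agrees on $Y_n^{R'}$ with a global form. The map $I$ sends $C^R(X,Z)$ to $C^*(L^R,Z)$.

\begin{prop}\label{prop:hochschild}
If $F$ is simply connected, then $I:C^R(X,Z)\to C^*(L^R,Z)$ is a quasi-isomorphism.
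\end{prop}

\begin{proof}
The absolute map is the composition
$$
 \Tot\Om^*(Y^R_\bullet)\to\Tot C^*(Y^R_\bullet)\xrightarrow{\ev^*}\Tot C^*(L^R\times\Delta^\bullet)\to C^*(L^R).
$$
The first two maps are quasi-isomorphisms by de Rham's theorem and Corollary~\ref{cor:ev}. The third sends a cochain $\phi$ on $L^R\times\Delta^n$ to $\sigma\mapsto\phi(\sigma\times[\Delta^n])$, where $[\Delta^n]$ is the identity simplex with the sign given by the orientation of $\R^n$. It is a chain map because $\partial[\Delta^n]=\sum_i(-1)^{i+1}\delta_{i*}[\Delta^{n-1}]$. It is left inverse to the inclusion of the summand $n=0$, which is a quasi-isomorphism since $L^R\times\Delta^\bullet$ is levelwise equivalent to a constant object. So the absolute map is a quasi-isomorphism.

The restrictions $\Om^*(Y^R_n)\to\Om^*(Z)$ are split by pullback along $(x_0,\dots,x_n)\mapsto f(x_0)$. Hence $C^R(X)/C^R(X,Z)$ is the total complex of the constant cyclic object $\Om^*(Z)$. On it $I$ induces the de Rham map to $C^*(Z)$ for $n=0$ and zero for $n>0$, which is again a quasi-isomorphism. Now apply the five lemma.
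\end{proof}

\subsection{The iterated integral on Connes' version}

The cyclic iterated integral is $I^\lambda=I\circ B$. Up to sign, it integrates a form on $X^p$ over all cyclically ordered $p$-tuples of points on a loop, and it descends to Connes' complex~\cite[Lemma 3.2]{CV}. Since $PI^\lambda=-IB^2=0$, it is a chain map, up to sign, from Connes' complex to the equivariant complex in (C). As in~\cite[Section 3.2]{CV} we write $I^\lambda_*$ for the induced map. Each simplex in $LX$ lies in some $L^R$, so $I^\lambda$ is also defined on locally finite series.

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $(X,Z)$ be a fibred pair with fibre $F$. If $F$ is simply connected, then the maps
\begin{align*}
 I^\lambda_*&:HC^{\lambda,R}_*(X,Z)\longrightarrow H^*_{S^1}(L^R,Z),\qquad0<R<\infty,\\
 I^\lambda_*&:\HCh_*(X,Z)\longrightarrow H^*_{S^1}(LX,Z)
\end{align*}
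are isomorphisms. If $F$ is not simply connected, then none of them is surjective.
\end{theorem}

\begin{proof}
Let $F$ be simply connected. By Proposition~\ref{prop:hochschild}, (A) and (C), the map $I_*$ identifies $HC^{[[u]]}$ of $C^R(X,Z)$ with $H^*_{S^1}(L^R,Z)$. By Proposition~\ref{prop:loc} its localization $HC^{[[u,u^{-1}]}$ vanishes. So $B_0$ is an isomorphism by (A). Together with (B) we obtain isomorphisms
$$
 HC_*^{\lambda,R}(X,Z)\xleftarrow{\ \pi_0\ }HC_{*+1}^{[u^{-1}]}\xrightarrow{\ B_0\ }HC_*^{[[u]]}\xrightarrow{\ I_*\ }H^*_{S^1}(L^R,Z).
$$
Since $I^\lambda_*\pi_0=I_*B_0$, the first map in the theorem is an isomorphism.

The complex $C^*(LX,Z)[[u]]$ is the limit of the tower $C^*(L^R,Z)[[u]]$, whose maps are surjective. So it fits into a short exact sequence like that of Lemma~\ref{lem:limit}. The map $I^\lambda$ sends the sequence of Connes complexes to this one, and we have just shown that it is a quasi-isomorphism on the two products. The five lemma gives the second isomorphism.

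Now let $\gamma$ be a noncontractible loop in a fibre. Because $f$ has a section, $\pi_1(F)\to\pi_1(X)$ is injective, so $\gamma$ is noncontractible in $X$. All iterates $\gamma^j$, $j\geq0$, have $\ell=0$. Hence for a Connes chain $\om$ of degree $0$, only the terms up to some word length $p$ contribute to the numbers $(I^\lambda\om)(\gamma^j)$. Decompose the domain of integration according to which of the $j$ turns contain marked points. This gives
\begin{equation}\label{eq:poly}
 (I^\lambda\om)(\gamma^j)=\sum_{r=1}^pa_r\binom jr
\end{equation}
with $a_r$ independent of $j$. The indicator function $\chi$ of the noncontractible loops is an element of $H^0_{S^1}(LX,Z)$. The function $j\mapsto\chi(\gamma^j)$ is bounded and not constant, so it is not a polynomial. Thus neither $\chi$ nor its restriction to $L^R$ is in the image.
\end{proof}

\begin{remark}
The hypothesis on the injectivity radius cannot be dropped. Suppose that $Z=X$ has arbitrarily short noncontractible loops, as a hyperbolic cusp does. The terms of $\om$ that contribute on $L^R$ have word length at most some $p$. Choose a noncontractible $\gamma$ with $2p\,\ell(\gamma)<R$. Then~\eqref{eq:poly} holds for $j=0,\dots,2p$. A polynomial of degree $\leq p$ with values in $\{0,1\}$ at these points is constant, so again $\chi$ is not in the image.
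\end{remark}

The isomorphism preserves the critical levels of cohomology classes.

\begin{cor}
Let $F$ be simply connected and $\alpha\in H^*_{S^1}(LX,Z)$. Then
$$
 \sup\{R\mid\alpha|_{L^R}=0\}=\sup\{R\mid\alpha=I^\lambda_*[\om]\text{ for a cycle $\om$ vanishing on }Y_\bullet^R\},
$$
where $\sup\emptyset=0$.
\end{cor}

\begin{proof}
The inequality $\geq$ is clear. Write $\alpha=I^\lambda_*[\om]$ and suppose that $\alpha|_{L^{R'}}=0$. By Theorem~\ref{thm:main} we have $\om=(d+b)\eta$ on $Y_\bullet^{R'}$. For $R<R'$, Lemma~\ref{lem:limit} gives a global chain $\eta'$ that agrees with $\eta$ on $Y^R_\bullet$. Then $\om-(d+b)\eta'$ vanishes there.
\end{proof}

\subsection{The iterated integral for arbitrary manifolds}

From now on $Z=X$. Let $G^*\subset H^*(X)$ be the image of the cohomology of $\pi=\pi_1(X)$ under the classifying map $X\to K(\pi,1)$, and let $\widetilde G^*$ be its part of positive degree.

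\begin{cor}\label{cor:main}
Let $X$ be any connected manifold, equipped with a metric of bounded geometry. Then Chen's iterated integral induces isomorphisms
$$
 HC_*^{\lambda,R}(X,X)\cong H^*_{S^1}(L^R,X),\qquad\HCh_*(X,X)\cong H^*_{S^1}(LX,X).
$$
For the full completed Connes complex we have
$$
 \HCh_k(X)\cong H^k_{S^1}(LX,X)\oplus\bigoplus_{j\geq0}H^{k+1+2j}(X).
$$
Relative to one constant loop $x_0$ there is an exact sequence
$$
 0\to\bigoplus_{j\geq0}\frac{H^{k-1-2j}(X)}{G^{k-1-2j}}\to\HCh_k(X,X)\xrightarrow{I^\lambda_*}H^k_{S^1}(LX,x_0)\to\bigoplus_{j\geq0}\widetilde G^{k-2j}\to0.
$$
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} with $F$ a point.

All terms of $B\om$ have $n\geq1$, so $I^\lambda\om$ vanishes on simplices of constant loops for every $\om$. Thus $I^\lambda_*$ extends to a map $\HCh_*(X)\to H^*_{S^1}(LX,X)$, and $\HCh_*(X,X)\to\HCh_*(X)$ is split injective. Its cokernel is the Connes homology of the constant cyclic object $\Om^*(X)$. There $t=(-1)^n$, so Connes' complex has one copy of $\Om^*(X)$ for each even $n$, and $b=0$ on it. This gives the second assertion.

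The third follows from the exact sequence of the triple $(LX,X,x_0)$, once we know that restriction $H^*_{S^1}(LX)\to H^*(X)[u]$ has image $G^*[u]$. The constant loops in $K(\pi,1)$ are weakly equivalent to a component of its free loop space, so restriction is surjective for $K(\pi,1)$. Hence the image for $X$ contains $G^*[u]$. Conversely, by (D), each class on $LX$ comes from $LK(\pi,1)$ after multiplication by a power of $u$. So its restriction lies in $G^*[u]$.
\end{proof}

{\bf Word length. }
At a finite level we can bound the length of the words that are needed.

\begin{prop}\label{prop:words}
Every class in $H^k_{S^1}(L^R,X)$ is the cyclic iterated integral of a relative Connes cycle whose terms have word length at most $\lceil R/\rho\rceil\dim X-k$.
\end{prop}

\begin{proof}
Represent the class by a cycle, using Corollary~\ref{cor:main}. Its term of largest word length $p$ is a $d$-closed element of $\Om^{k+p}(Y_{p-1}^R,X)/\im(1-t)$. The cohomology of this quotient is a summand of $H^*(Y^R_{p-1},X)$, and hence of $H^*(Y^R_{p-1})$, because $X$ is a retract of $Y^R_{p-1}$. If $k+p>\lceil R/\rho\rceil\dim X$, the term equals $d\eta$ for some $\eta$ by Corollary~\ref{cor:degree}. Subtract $(d+b)\eta$ and repeat.
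\end{proof}

\subsection{Computations for spheres}

Let $X=S^D$ be the unit sphere of odd dimension $D$. Take $\rho=\pi$ and $R=m\pi$ with $m=2j+1\geq3$. We show that the bound in Proposition~\ref{prop:words} is attained.

\begin{example}[the circle]
Let $\theta$ be a $1$-form on $S^1$ with integral $1$, and let $w:LS^1\to\Z$ be the winding number. For $p\geq2$ the word $\theta^{\times p}$ is a relative cycle of degree $0$, and $I^\lambda(\theta^{\times p})=\pm w^p/(p-1)!$. The space $H^0_{S^1}(L^R,X)$ consists of the functions of $w\in\{-j,\dots,j\}$ that vanish at $0$. It has dimension $m-1$ and basis $w^2,\dots,w^m$.

For $p<m$ we have $Y^R_{p-1}=X^p$. So the classes of cycles of degree $0$ and word length less than $m$ span a space of dimension at most $\sum_{p=1}^{m-1}\dim H^p(X^p,X)=m-2$. Hence word length $m$ is needed.
\end{example}

\begin{example}[spheres of dimension $D\geq3$]
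By Lemma~\ref{lem:speed} we may use the equivariant Morse theory of the energy, see~\cite{Hingston}. The $i$-fold great circles, $1\leq i\leq j$, form a simply connected nondegenerate critical manifold of index $(2i-1)(D-1)$. Its quotient by the circle is the Grassmannian of oriented planes in $\R^{D+1}$, a closed orientable manifold of dimension $2(D-1)$ with cohomology in even degrees.

All contributions have even degree, so none cancel, and $H^k_{S^1}(L^R,X)\neq0$ for $k=m(D-1)$. A nonzero term of this degree and of word length $p$ satisfies $k+p\leq pD$. Hence $p\geq m=mD-k$.
\end{example}

\section{Duality}\label{sec:duality}

In this section $X=Z$ is closed and connected. We first pass from forms on $X^{n+1}$ to tensor powers of the de Rham algebra, and then dualize.

\subsection{The algebraic complex}

The cross product embeds $\Om^*(X)^{\otimes(n+1)}$ into $\Om^*(X^{n+1})$, compatibly with the cyclic structures~\cite[Lemma 2.9]{CV}. Let
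$$
 A_n:=\ker\bigl(\wedge:\Om^*(X)^{\otimes(n+1)}\to\Om^*(X)\bigr)
$$
be the tensors that pull back to zero on the diagonal. Let $\FF^R$ be the cyclic subcomplex of tensors that vanish near the compact set $\{\per\leq R\}$. We write $A^\lambda$ and $A^\lambda/\FF^R$ for the Connes complexes of $A$ and $A/\FF^R$.

\begin{prop}\label{prop:alg}
The iterated integral induces isomorphisms
\begin{gather*}
 H_k\bigl(\varprojlim\nolimits_RA^\lambda/\FF^R\bigr)\cong H^k_{S^1}(LX,X),\\
 \varinjlim\nolimits_RH^k_{S^1}(L^R,X)^\vee\cong\varinjlim\nolimits_RH_k(A^\lambda/\FF^R)^\vee,
\end{gather*}
where $\vee$ denotes the linear dual.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the sheaf of forms on $X^{n+1}$ that locally agree with an element of $\Om^*(X)^{\otimes(n+1)}$. Its stalks are tensor products of de Rham stalks, so it is a resolution of the constant sheaf $\R$. A section of $\mathcal T$ over a compact set $K$ is the germ of a global tensor: patch finitely many local tensors with the product of sufficiently fine finite partitions of unity on the factors. In particular $\mathcal T$ is soft. So its sections over $K$ have the same cohomology as the germs of all forms along $K$.

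Let $C^{R+}$ be the cyclic complex of germs of forms along $\{\per\leq R\}$ that pull back to zero on $X$. By the above and the five lemma, $A/\FF^R\to C^{R+}$ is a levelwise quasi-isomorphism. Hence it is a quasi-isomorphism of Connes complexes. Both towers have surjective maps, so it stays one in the inverse limit.

The restrictions $C^{R+1}(X,X)\to C^{R+}\to C^R(X,X)$ show that the towers $C^{R+}$ and $C^R(X,X)$ are mutually cofinal. Both assertions now follow from Corollary~\ref{cor:main}.
\end{proof}

\subsection{Cyclic cochains of bounded perimeter}

A linear functional on $A^\lambda_k$ has {\em bounded perimeter} if it factors through $A^\lambda/\FF^R$ for some $R$. These functionals form a complex, whose cohomology we denote by $HC^k_{\lambda,\mathrm{bd}}(X,X)$. A smooth chain in $LX$ lies in some $L^R$, so evaluating $I^\lambda$ on it gives a functional of bounded perimeter. On homology, the adjoints of the maps $I^\lambda_*$ at the levels $R$ combine to a map $J_{\lambda*}$ defined on $H_*^{S^1}(LX,X)=\varinjlim_RH_*^{S^1}(L^R,X)$.

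\begin{cor}\label{cor:dual}
For every closed connected manifold $X$, Chen's iterated integral induces an isomorphism
$$
 J_{\lambda*}:H_*^{S^1}(LX,X)\stackrel{\cong}\longrightarrow HC^*_{\lambda,\mathrm{bd}}(X,X).
$$
\end{cor}

\begin{proof}
By exactness of direct limits and Proposition~\ref{prop:alg},
$$
 HC^k_{\lambda,\mathrm{bd}}(X,X)=\varinjlim\nolimits_RH_k(A^\lambda/\FF^R)^\vee\cong\varinjlim\nolimits_RH_k^{S^1}(L^R,X)^{\vee\vee}.
$$
Under this isomorphism $J_{\lambda*}$ is the limit of the embeddings into the double duals. Approximation by broken geodesics~\cite{Milnor,Bott} and Sard's theorem show that the energy has arbitrarily large regular values $R^2$, and that for these $L^R_2$ has the weak homotopy type of a finite complex. By Lemma~\ref{lem:speed} and the spectral sequence of the Borel construction, $H_k^{S^1}(L^R,X)$ is then finite dimensional. So the embeddings are isomorphisms for a cofinal set of $R$.
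\end{proof}

\end{document}
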